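# Chern phases of interaction induced Bogoliubov excitations in a spin-orbit coupled Bose-Einstein condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically the topology of the lowest Bogoliubov band of a magnetized condensate in a square optical Raman lattice without a Zeeman field. Huang, Luo, Wu and Xu found numerically, for one set of parameters, that interactions gap the Dirac points of this system and give the band a unit Chern number. We prove this for the continuum Hamiltonian and obtain the phase diagram in two regimes. The first is weak Raman coupling at any lattice depth, with interactions below an explicit bound. The second is a deep lattice with strong Raman coupling, where the gap is a full spectral gap. The Chern number takes the values $-1$, $+1$ and $0$, although the broken symmetries are the same in all three phases. In a deep lattice with spin-independent interactions, raising the density alone drives both transitions. Without the scalar lattice, the Dirac degeneracy survives the magnetic order. Breaking the $\mathcal{PT}$ and $\tilde D_4$ symmetries is therefore not sufficient for topological excitations.

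## I. Introduction

Ultracold atoms can be loaded into bands of controlled topology [1]. Optical Raman lattices are a convenient way to do so, because the same beams produce the lattice and a two-dimensional (2D) spin-orbit (SO) coupling [2,3]. For a condensate, the relevant bands are those of the Bogoliubov excitations. They carry Chern numbers of their own [4], and they can inherit the topology of the single-particle bands [5,6].

Interactions can also create topology. Huang, Luo, Wu and Xu [7] studied the lattice of Ref. [3] at zero Zeeman field, where the single-particle bands touch at Dirac points. Their plane-wave calculation showed that the magnetized condensate opens a gap and that the lowest band has $|C|=1$. They argued that nontrivial topology follows for any condensate that breaks $\mathcal{PT}$ and the double point group $\tilde D_4$.

Three other works are close to ours. Pan *et al.* [8] computed Bogoliubov Chern numbers for an earlier Raman scheme and showed that higher bands matter. Chen *et al.* [9] studied the magnetic transition and the Hall response of the present model. For the tight-binding Qi-Wu-Zhang model [10], the Bogoliubov Chern number is known to pass through $-1,+1,0$ as a Zeeman field increases [11]. To our knowledge, neither the gap nor the Chern number has been established analytically for the interacting continuum problem.

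This paper does so, and finds the limits of the mechanism of Ref. [7]. Section II gives the model and its symmetries, and Sec. III constructs the condensate. Section IV contains the results on the excitations, and Sec. V summarizes them. Technical estimates are in the appendices. We work within Gross-Pitaevskii (GP) and Bogoliubov theory throughout.

## II. 2D spin-orbit coupling model

### A. Hamiltonian

We set $\hbar=k_L=E_r=1$. After moving the origin to a lattice minimum and rotating the spin about $z$, the Hamiltonian of Ref. [7] becomes

$$
h_0=-\nabla^2+V+M_0(A\sigma_x-B\sigma_y),\tag{1}
$$

with

$$
V=V_0(\sin^2x+\sin^2y),\qquad A=\sin x\cos y,\qquad B=\cos x\sin y .
$$

The contact couplings are $g_{\uparrow\uparrow}=g_{\downarrow\downarrow}=g>0$ and $g_{\uparrow\downarrow}=g'>0$. The mean density is $n$.

### B. Symmetry analysis

A translation by $\pi$ followed by $\sigma_z$ commutes with $h_0$. We therefore label states by

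$$
\psi(\mathbf r+\pi\mathbf e_j)=e^{ik_j}\sigma_z\psi(\mathbf r),\qquad \mathbf k\in[-\pi,\pi]^2 .\tag{2}
$$

The symmetric momenta are $\Gamma=(0,0)$, $X=(\pi,0)$, $Y=(0,\pi)$ and $Q=(\pi,\pi)$. This zone is twice that of Ref. [7]. The Dirac points of that work unfold to $X$ and $Y$, and its two lowest subbands unfold to one band.

The other symmetries that we use are:

- the fourfold rotation combined with $\mathrm{diag}(1,-i)$, whose square (inversion) sends $\mathbf k$ to $-\mathbf k$;
- the reflection $y\to-y$ combined with $\sigma_x$;
- the antiunitary map $T\psi=\sigma_x\psi^*$, which sends $\mathbf k$ to $Q-\mathbf k$.

The product of $T$ and inversion is $\mathcal{PT}$. A condensate with net magnetization along $z$ breaks $\mathcal{PT}$ and the reflections.

## III. Magnetized condensate

### A. Weak Raman coupling

Let $g'\ge g$. At $M_0=0$ the polarized ground state is $(f,0)^T$, where $f>0$ is the periodic scalar GP minimizer. Put $\rho=f^2$ and

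$$
h=-\nabla^2+V+g\rho-\mu,\qquad h_\downarrow=h+(g'-g)\rho .
$$

Then $hf=0$ and $h\ge0$. The lowest band of $h$ vanishes only at zero momentum, where it has a nondegenerate minimum [12].

In the sector $\mathbf k=\Gamma$ the down component is antiperiodic, so $h_\downarrow$ is invertible there. The linearized GP equation thus has only the gauge zero mode. The implicit function theorem gives a rotation-invariant branch of solutions, unique up to a phase:

$$
\phi_\uparrow=f+O(M_0^2),\qquad \phi_\downarrow=-M_0(\xi_A-i\xi_B)+O(M_0^3).\tag{3}
$$

Here $h_\downarrow\xi_A=Af$ and $h_\downarrow\xi_B=Bf$.

### B. Deep lattice

Let $V_0\to\infty$ with $\nu=M_0/\sqrt{V_0}>0$ fixed. Each well holds a Kramers doublet $(f_1,f_2)^T$, $(f_2^*,f_1^*)^T$, in which $f_2$ is the Raman-induced $p$-orbital admixture. Appendix C shows that neighboring doublets are coupled by two real amplitudes,

$$
t\simeq t_0\cosh\frac{\pi\nu}2,\qquad t_{\rm so}\simeq t_0\sinh\frac{\pi\nu}2,\qquad t_0=\frac4{\sqrt\pi}V_0^{3/4}e^{-2\sqrt{V_0}},\tag{4}
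$$

where $\simeq$ means that the ratio tends to one. In particular $0<t_{\rm so}<t$ for large $V_0$.

Let $I=\int(|f_1|^4+|f_2|^4)$ and $J=\int|f_1f_2|^2$. For doublet amplitudes $(c_1,c_2)$, normalized to one per site on average, the interaction energy of a site is proportional to

$$
\tfrac12U(|c_1|^2+|c_2|^2)^2+\delta\,|c_1c_2|^2,
$$

with

$$
U=\pi^2n\,(gI+2g'J),\qquad \delta=\pi^2n\,[(g'-g)I+4gJ].\tag{5}
$$

All other terms integrate to zero by fourfold symmetry.

To leading order about the harmonic well, $f_1\propto e^{-\sqrt{V_0}r^2/2}$ and $f_2=-\frac\nu2(x-iy)f_1$. Hence

$$
I\simeq\frac{\sqrt{V_0}}{2\pi},\qquad \frac{4J}{I}\simeq\frac{M_0^2}{2V_0^{3/2}} .\tag{6}
$$

So $\delta>0$ for spin-independent interactions, and also for $g'$ slightly below $g$, the case of Ref. [7]. When $\delta>0$, the uniform state $(c_1,c_2)=(1,0)$ minimizes the hopping energy and both interaction terms. Appendix C constructs the corresponding solution $\phi$ of the continuum GP equation.

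## IV. Interaction induced topological excitations

### A. Excitation spectrum and Chern number

The Bogoliubov Hamiltonian acts on pairs of spinors obeying Eq. (2):

$$
H_{\mathbf k}=\begin{pmatrix}h_0+\mathcal M-\mu&\mathcal N\\ \mathcal N^*&h_0^*+\mathcal M^*-\mu\end{pmatrix}.
$$

Here $\mathcal N_{\sigma\sigma'}=g_{\sigma\sigma'}\phi_\sigma\phi_{\sigma'}$ and $\mathcal M_{\sigma\sigma'}=g_{\sigma\sigma'}\phi_\sigma\phi^*_{\sigma'}+\delta_{\sigma\sigma'}\sum_sg_{\sigma s}|\phi_s|^2$. We call $\phi$ *stable* if $H_{\mathbf k}\ge0$ for all $\mathbf k$.

To avoid the non-normalizable Goldstone mode, we work with the Hermitian operator

$$
K_{\mathbf k}(\omega)=H_{\mathbf k}-\omega\tau_z,\qquad\omega>0,
$$

where $\tau_z=\pm1$ on particles and holes. For a stable state $K/\omega$ decreases with $\omega$, and its number of negative eigenvalues jumps exactly at the Bogoliubov frequencies.

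The lowest band is therefore *isolated* if, for some continuous $\Omega(\mathbf k)>0$, the operator $K_{\mathbf k}(\Omega(\mathbf k))$ is invertible and has one negative eigenvalue. The gap is *full* if $\Omega$ can be taken constant. We define $C$ through the negative eigenvector $e_{\mathbf k}$:

$$
C=\frac1{2\pi i}\int d\langle e|de\rangle .
$$

This is the usual Bogoliubov Chern number. Indeed, after the standard infinitesimal positive shift of $H$ [4], lowering $\Omega$ deforms $e_{\mathbf k}$ into the lowest mode. We use the sign convention of Ref. [13]. Reversing the magnetization reverses $C$.

Suppose $K$ is positive definite on the complement of a finite-dimensional subspace. Then $K$ is congruent to the direct sum of its Schur complement and a positive operator, so $C$ can be computed from the Schur complement. In both regimes this leads to the following situation.

**Lemma 1.** Let $S=\begin{pmatrix}a&\lambda^*\\ \lambda&b\end{pmatrix}$ be continuous on the zone, with $\det S<0$. Suppose $\lambda=i(\lambda_x-i\lambda_y)$, where $\lambda_j$ is real and has the sign of $\sin k_j$. Then

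$$
C=-\sum\cos k_x\cos k_y,\tag{7}
$$

where the sum runs over those of $\Gamma,X,Y,Q$ at which $a<b$.

*Proof.* Linear interpolation from $\lambda_j$ to $\sin k_j$ creates no new zeros of $\lambda$, so the two eigenvalues stay distinct. Let $E$ be the lower one. Its eigenvector $(\lambda^*,E-a)^T$ vanishes only where $\lambda=0$ and $a<b$. Around such a point it winds $\cos k_x\cos k_y$ times. Stokes' theorem gives Eq. (7). ∎

### B. Arbitrary lattice depth

At $M_0=0$, $K$ splits into

$$
K_\uparrow=\begin{pmatrix}h+g\rho-\omega&g\rho\\ g\rho&h+g\rho+\omega\end{pmatrix},\qquad K_\downarrow=\mathrm{diag}(h_\downarrow-\omega,\,h_\downarrow+\omega).
$$

These act on scalar Bloch functions of momenta $\mathbf k$ and $\mathbf k-Q$, respectively. Their lowest frequencies are the phonon $\omega_\uparrow(\mathbf k)$ and the spin-flip mode $\omega_\downarrow(\mathbf k)$.

The phonon does not depend on $g'$, while $\omega_\downarrow$ increases strictly and without bound with $g'$. We can therefore define $g_1$ and $g_2$ as the values of $g'$ at which

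$$
\omega_\downarrow(X)=\omega_\uparrow(X)\quad\text{and}\quad\omega_\downarrow(Q)=\omega_\uparrow(Q),
$$

respectively.

**Theorem 1.** For every $V_0>0$ one has $g<g_1<2g$ and $g_1<g_2$. Let $g'\ge g$, $g'n\le1/15$ and $g'\ne g_1,g_2$. Then for all sufficiently small $M_0>0$ the condensate (3) is stable. Its lowest band is isolated, with a direct gap at least proportional to $M_0$, and

$$
C=\begin{cases}-1,&g\le g'<g_1,\\ +1,&g_1<g'<g_2,\\ 0,&g'>g_2.\end{cases}\tag{8}
$$

The difficulty is to control the Raman matrix element over the whole zone. The Bloch functions are not known explicitly, and the induced component $\phi_\downarrow$ screens the coupling. We need two properties of the scalar problem:

- **(i)** For $\gamma=2g$ and $\gamma=g'$, the potential $V+\gamma\rho$ is strictly smaller at $(x,y)$ than at $(\pi/2-x,y)$ when $0\le x<\pi/4$.
- **(ii)** $0<g'f\xi_A/A<1$ wherever $A\ne0$.

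Appendix B proves both for $g'n\le1/15$. The bound is used nowhere else, so the theorem holds whenever (i) and (ii) do. Appendix A proves the following.

**Lemma 2.** Assume (i). For every Bloch momentum and every real $\omega$, the lowest eigenvalues of $K_\uparrow$ and $h_\downarrow$ are simple. Let $F$ be the ground state of $h_\downarrow$, or either of the functions $u$, $\bar v=-v$ in the ground state $(u,v)$ of $K_\uparrow$. The phase can be fixed by $F(0)>0$. For Bloch momentum $\mathbf p\in[0,\pi]^2$,

$$
F=e^{ip_y/2}(F_{00}+iF_{10}+iF_{01}-F_{11}).\tag{9}
$$

Here $F_{jl}$ is real, has parity $(-1)^j$ in $x$ and $(-1)^l$ in $y-\pi/2$, and is nonnegative on $\mathcal D=(0,\pi/2)\times(\pi/2,\pi)$. For $0<p_x<\pi$, the components with $l=0$ are positive on $\mathcal D$ if $p_y<\pi$, and those with $l=1$ are positive if $p_y>0$.

*Proof of Theorem 1.*

*Thresholds.* Write

$$
K_\uparrow=\mathrm{diag}(h-\omega,h+\omega)+g\rho\begin{pmatrix}1&1\\1&1\end{pmatrix}.
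$$

Fourfold symmetry identifies the scalar momenta $X$ and $X-Q$. For $g'=g$ and $\omega=\omega_\downarrow(X)$, both terms are nonnegative at $X$ and have no common kernel. Hence $\omega_\uparrow(X)>\omega_\downarrow(X)$.

For $g'=2g$ and $\omega=\omega_\downarrow(X)$, let $u$ be the ground state of $h+g\rho$ at $X$. The vector $(u,0)$ has zero expectation in $K_\uparrow$ but is not annihilated by it. Hence $\omega_\uparrow(X)<\omega_\downarrow(X)$. This proves $g<g_1<2g$.

Next, $\omega_\downarrow(Q)$ is the absolute minimum of $h_\downarrow$, so $\omega_\downarrow(Q)<\omega_\downarrow(X)$. On a quarter cell, passing from $X$ to $Q$ replaces a Neumann condition by a Dirichlet condition, so $\omega_\uparrow(X)\le\omega_\uparrow(Q)$. Thus $g_1<g_2$.

*Stability.* For $g'>g$ and $M_0=0$, $H_{\mathbf k}$ is positive definite except for the simple gauge mode at $\Gamma$. The corresponding eigenvalue has positive curvature in $\mathbf k$. For small $M_0$ it still vanishes at $\Gamma$, is even in $\mathbf k$ by inversion, and has positive curvature. Hence $H_{\mathbf k}\ge0$.

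For $g'=g$ we apply the same argument to $h_{\rm GP}=h_0+g|\phi|^2-\mu$, whose zero modes are $\phi$ at $\Gamma$ and $T\phi$ at $Q$. This gives $h_{\rm GP}\ge0$. Stability follows because $H\ge\mathrm{diag}(h_{\rm GP},h_{\rm GP}^*)$.

*Two-level reduction.* Let $\Delta=|\omega_\uparrow-\omega_\downarrow|$ and $\Omega=\min(\omega_\uparrow,\omega_\downarrow)+\theta\Delta$, with $0<\theta<1$. Then $\Omega>0$ everywhere.

At $\omega=\Omega$, let $a$ and $b$ be the lowest eigenvalues of $K_\uparrow$ and $h_\downarrow-\Omega$, with eigenvectors $(u,v)$ and $w$. For small $\theta$, Lemma 2 and compactness bound all other eigenvalues of $K$ below by a positive constant.

The numbers $a$ and $b$ have the signs of $\omega_\uparrow-\omega_\downarrow$ and $\omega_\downarrow-\omega_\uparrow$. Both are bounded above and below in modulus by multiples of $\Delta$. For $a$, this holds near the set $\Delta=0$ because $\partial_\omega a=-\langle\tau_z\rangle<0$ at a positive frequency, and elsewhere by compactness.

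By Eq. (3), the first-order perturbation is off-diagonal in spin. The Schur complement is therefore

$$
S=\begin{pmatrix}a&M_0\lambda^*\\ M_0\lambda&b\end{pmatrix}+O(M_0^2),\qquad\lambda=i(\lambda_x-i\lambda_y),\tag{10}
$$

where

$$
i\lambda_x=\int_{\rm cell}w^*\left[(A-g'f\xi_A)\,u+g'f\xi_A\,\bar v\right].
$$

The expression for $\lambda_y$ has $B$ and $\xi_B$ in place of $A$ and $\xi_A$.

*Sign of the coupling.* Take $\mathbf k\in[0,\pi]^2$. Lemma 2 applies to $u$ and $\bar v$ at momentum $\mathbf k$, and to $w^*$ at momentum $Q-\mathbf k$. The phase factors in Eq. (9) multiply to $i$.

The functions $A-g'f\xi_A$ and $g'f\xi_A$ are odd in both $x$ and $y-\pi/2$. By (ii) they are negative on $\mathcal D$. Only the odd-odd parts of $w^*u$ and $w^*\bar v$ contribute, and we obtain

$$
\lambda_x=4\sum_{j,l}\int_{\mathcal D}(w^*)_{jl}\Big[\,|A-g'f\xi_A|\,u_{1-j,1-l}+g'f|\xi_A|\,\bar v_{1-j,1-l}\Big].\tag{11}
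$$

Every term is nonnegative, and at least one is positive if $0<k_x<\pi$. By reflection, $\lambda_x$ is odd in $k_x$ and even in $k_y$. Since it is also periodic, it has the sign of $\sin k_x$ throughout the zone. Likewise $\lambda_y$ has the sign of $\sin k_y$.

*Gap and Chern number.* The zeros of $\lambda$ are $\Gamma,X,Y,Q$, and $\Delta\ne0$ at these points. The leading matrix in Eq. (10) therefore has determinant at most $-c(\Delta+M_0)^2$, with $c>0$, and norm $O(\Delta+M_0)$. Its eigenvalues have opposite signs and moduli at least proportional to $M_0$. The $O(M_0^2)$ remainder cannot close this gap.

In the three ranges of $g'$, we have $a<b$ on $\{\Gamma\}$, on $\{\Gamma,X,Y\}$, and at all four points. Lemma 1 gives Eq. (8). ∎

### C. Deep lattice: full gap and density-driven transitions

We now take the Raman coupling to be large, $M_0=\nu\sqrt{V_0}$. With $U$ and $\delta$ from Eq. (5), define

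$$
\delta_1=\sqrt{4t(4t+2U)}-4t,\qquad\delta_2=\sqrt{8t(8t+2U)} .\tag{12}
$$

**Theorem 2.** Fix $\nu>0$ and $m>0$. Suppose that $U/t$ and $\delta/t$ lie in $[V_0^{-m},V_0^m]$, and that $|\delta-\delta_{1,2}|\ge V_0^{-m}t$. Then for all sufficiently large $V_0$ the magnetized condensate is stable, a full gap lies above its lowest band, and

$$
C=-1\ \ (\delta<\delta_1),\qquad C=+1\ \ (\delta_1<\delta<\delta_2),\qquad C=0\ \ (\delta>\delta_2).
$$

*Proof.* By Appendix C, the Schur complement of $K$ on the doublet bands is

$$
\begin{pmatrix}\varepsilon+U-\omega&\lambda^*&U&0\\ \lambda&\omega_\downarrow-\omega&0&0\\ U&0&\varepsilon+U+\omega&-\lambda\\ 0&0&-\lambda^*&\omega_\downarrow+\omega\end{pmatrix},\tag{13}
$$

where

$$
\varepsilon=4t-2t(\cos k_x+\cos k_y),\quad\omega_\downarrow=8t-\varepsilon+\delta,\quad\lambda=2it_{\rm so}(\sin k_x-i\sin k_y).
$$

The error and its $\mathbf k$ derivatives are $O(te^{-c\sqrt{V_0}})$. It therefore suffices to prove each inequality for Eq. (13) with a margin that is an inverse power of $V_0$, in units of $t$.

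Since $\varepsilon(8t-\varepsilon)\ge8t^2(\sin^2k_x+\sin^2k_y)$ and $t_{\rm so}<t$, we have $|\lambda|^2\le\varepsilon\omega_\downarrow/2$. At $\omega=0$ the matrix (13) is then at least $(1-2^{-1/2})\,\mathrm{diag}(\varepsilon,\omega_\downarrow,\varepsilon,\omega_\downarrow)$. Its only zero mode is the simple gauge mode at $\Gamma$, with curvature at least proportional to $t$. Stability follows as in Theorem 1.

With $\omega_\uparrow=\sqrt{\varepsilon(\varepsilon+2U)}$, the determinant of Eq. (13) is

$$
D=(\omega_\downarrow^2-\omega^2)(\omega_\uparrow^2-\omega^2)-|\lambda|^2\left[2(\varepsilon+U)\omega_\downarrow+2\omega^2-|\lambda|^2\right].
$$

The square bracket is at least $2\omega^2$. Both $\omega_\uparrow$ and $\omega_\downarrow$ depend on $\mathbf k$ only through $\varepsilon$, with slopes at least $1$ and equal to $-1$, respectively.

If $\delta<\delta_2$, they cross at a single $\varepsilon_*\in(0,8t)$. Let $\Omega\ge\delta$ be their common value. At $\omega=\Omega$,

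$$
-D\ge\Omega^2\left[(\varepsilon-\varepsilon_*)^2+2|\lambda|^2\right].
$$

Now $\lambda$ vanishes only at the four symmetric points, where $\varepsilon=0,4t,8t$. At these values $\omega_\uparrow-\omega_\downarrow$ equals $-8t-\delta$, $\delta_1-\delta$ and $\delta_2-\delta$. The hypotheses thus keep $\varepsilon_*$ away from them by the required margin.

If $\delta>\delta_2$, take $\Omega=(\delta+\delta_2)/2$. Then $-D\ge\Omega^2(\delta-\delta_2)^2/4$.

In both cases $\Omega$ is constant and $D<0$ on the whole zone. The hole block is positive definite, and eliminating it changes only the first diagonal entry. The result satisfies Lemma 1, with $a<b$ at a symmetric point exactly when $\omega_\uparrow<\omega_\downarrow$ there. ∎

In Eq. (13), $\delta$ plays the role of the Zeeman splitting in the tight-binding studies [11], which explains the common sequence of Chern numbers. Here the splitting is generated by the interaction, and it is present even when $g'=g$. In that case Eqs. (5) and (6) give

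$$
\delta=\kappa U,\qquad\kappa=\frac{4J}{I+2J}\simeq\frac{M_0^2}{2V_0^{3/2}} .
$$

Solving $\kappa U=\delta_{1,2}$ gives the following.

**Corollary.** For spin-independent interactions in a deep lattice, $C$ changes from $-1$ to $+1$ at $U_1$ and from $+1$ to $0$ at $U_2$, where

$$
U_1=\frac{8t(1-\kappa)}{\kappa^2},\qquad U_2=\frac{8t\,(1+\sqrt{1+\kappa^2})}{\kappa^2}.\tag{14}
$$

Both $U_1/t$ and $U_2/t$ are of order $V_0$, within the range of Theorem 2.

The mechanism is simple. The spin-flip energy grows linearly with the density, while the phonon bandwidth grows only as its square root. An $s$-orbital model misses these transitions, because it has $J=0$ and hence $\delta=0$.

### D. Strong interactions and vanishing scalar lattice

Part of Theorem 1 holds with no bound on the interaction.

**Proposition 1.** Let $V_0>0$ and $g'=g>0$ be arbitrary. For sufficiently small $M_0>0$ the condensate (3) is stable, and the Dirac degeneracy of its lowest band is lifted. If that band is isolated, then $C\equiv-1\pmod4$.

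*Proof.* The stability proof above did not use (i) or (ii). Put

$$
L=f^{-1}hf=-\nabla^2+2s_x\partial_x+2s_y\partial_y,\qquad s_j=-\partial_j\ln f .
$$

Appendix B shows that $s_j>0$ in the open quarter cell for every $g$. Hence $L\cos y<\cos y$ and $L\sin y>\sin y$ there.

At $X$ and $M_0=0$, the down spin is periodic in $x$ and antiperiodic in $y$. Its ground state is even in $x$. By the two inequalities, the lowest level that is even in $y$ lies below $1$, and the lowest odd one lies above $1$. Since $\omega_\downarrow(X)<\omega_\uparrow(X)$, the lowest excitation at $X$ is a simple, even, spin-down mode.

The lowest excitation at $\Gamma$ is the Goldstone mode, and at $Q$ it is the nodeless spin-down state. These levels keep their symmetries at small $M_0$.

For a band with fourfold symmetry, the rotation eigenvalues at $\Gamma$ and $Q$ and the parity at $X$ determine $C$ modulo 4 [14]. They coincide with those of the $C=-1$ phase of Theorem 1. ∎

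The condition $V_0>0$ cannot be dropped. Related degeneracies are known for chiral $p$-orbital superfluids [15] and for antiferromagnets [16].

**Proposition 2.** Let $V_0=0$, and define

$$
(\Theta\psi)(\mathbf r)=\mathrm{diag}(1,i)\,\psi^*(x+\pi/2,\,y+\pi/2).
$$

For every $\Theta$-invariant condensate, and in particular for the magnetized state (3), all positive Bogoliubov frequencies at $X$ are degenerate.

*Proof.* The shift followed by complex conjugation sends $A-iB$ to $-i(A-iB)$. Hence $\Theta$ commutes with $h_0$, and it preserves the interaction. It fixes the uniform state $(f,0)^T$, so by uniqueness it fixes the branch (3).

Acting on holes with the conjugate spin matrix, $\Theta$ is an antiunitary symmetry of $K$ that sends $\mathbf k$ to $-\mathbf k$. Its square is the translation by $(\pi,\pi)$, which equals $-1$ at $X$. Kramers' theorem applies. ∎

## V. Conclusions

We have proved that interactions isolate the lowest Bogoliubov band of the continuum Raman lattice and give it a unit Chern number. The result holds at every lattice depth for weak Raman coupling and $g'n\le1/15$, and in deep lattices for any ratio $M_0/\sqrt{V_0}$. Increasing the interspin coupling reverses the Chern number and eventually removes it. In a deep lattice with spin-independent interactions, increasing the density does the same. The three phases break the same symmetries, as does the ungapped state at $V_0=0$. The symmetry criterion proposed in Ref. [7] therefore does not hold in general.

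Our bounds on how small $M_0$ or how large $V_0$ must be are not explicit. In particular, the numerical point $V_0=5.2$, $M_0=3$ of Ref. [7] is not covered by the proofs. We have also not treated higher bands or the spectrum of domain walls.

## Appendix A: Positivity of the Bloch functions

We prove Lemma 2. Place the origin at any point of $(\pi/2)\mathbb Z^2$, where two mirror lines of $V$ and $\rho$ cross. For $\mathbf p\in(0,\pi)^2$, decompose a Bloch function by parity as $F_{00}+iF_{10}+iF_{01}-F_{11}$.

On the quarter cell $[0,\pi/2]^2$, $F_{1l}$ vanishes at $x=0$ and $F_{j1}$ vanishes at $y=0$. The Bloch condition becomes

$$
F_{1l}=\tan\frac{p_x}2\,F_{0l}\ \text{ at }x=\frac\pi2,\qquad F_{j1}=\tan\frac{p_y}2\,F_{j0}\ \text{ at }y=\frac\pi2 .\tag{A1}
$$

The energy is a sum over the four parities. For $K_\uparrow$, each parity contributes

$$
\int\Big[|\nabla u|^2+|\nabla\bar v|^2+(V+2g\rho-\mu)(u^2+\bar v^2)-2g\rho\,u\bar v-\omega(u^2-\bar v^2)\Big].\tag{A2}
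$$

All coefficients are real, so the components may be taken real. For $h_\downarrow$ there is a single function, with potential $V+g'\rho-\mu$.

The tangents in Eq. (A1) are positive. Replacing every component by its modulus therefore preserves the constraints and does not raise the energy. By the strong maximum principle, each component of a ground state has a strict sign or vanishes identically.

The natural boundary condition at $x=\pi/2$ is $\partial_xF_{0l}+\tan(p_x/2)\,\partial_xF_{1l}=0$. By Hopf's lemma, two matched components can vanish at a point of that side only if both vanish identically. The same holds at $y=\pi/2$, and the term $-2g\rho u\bar v$ links $u$ to $\bar v$. All components thus have one common strict sign. Two such states cannot be orthogonal, so the ground state is simple.

On the edges of $[0,\pi]^2$ the problem splits into sectors, and the same argument applies within each. For $p_x=0$ the sectors are Neumann-Neumann and Dirichlet-Dirichlet in $x$, and the first is strictly lower. For $p_x=\pi$, with the origin at a lattice site, they are Neumann-Dirichlet (ND) and Dirichlet-Neumann (DN).

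To compare the last two we use two-point rearrangement [17]. In the DN ground state, order each pair of values $F(x,y)$ and $F(\pi/2-x,y)$ so that the larger lies in $x<\pi/4$. The result is an ND trial state. It has the same norm and gradient energy, and it obeys the same constraints in $y$.

Since $\rho$ decreases with $x$ (Appendix B), the term $-2g\rho u\bar v$ does not increase. By (i), the potential term strictly decreases, because the DN state vanishes at $x=0$ but not at $x=\pi/2$. So ND is strictly lower. The same comparison in $y$ completes the proof of simplicity. It also shows that the ground state is always nonzero at the site center.

Finally, take the origin at $(0,\pi/2)$. By Eq. (A1), the state with positive components has phase $e^{-ip_y/2}$ at the site center. This gives Eq. (9) in the interior of $[0,\pi]^2$, and continuity extends it to the edges. There, the components of the lowest sector remain strictly positive. ∎

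## Appendix B: Bounds on the scalar condensate

We prove (i) and (ii), working on the quarter cell $[0,\pi/2]^2$.

**Slope of $f$.** Differentiating the GP equation for $\ln f$ gives

$$
-\nabla^2s_x+2s_x\partial_xs_x+2s_y\partial_ys_x+2g\rho\,s_x=V_0\sin2x,\tag{B1}
$$

with $s_x=0$ at $x=0,\pi/2$. The maximum principle gives $s_x>0$ in between, and likewise for $s_y$. Hence $\rho_0=\rho(0)$ is the peak density.

Define $\beta>0$ by $\beta^2+\beta/2=V_0$. At a positive maximum of $s_x-\beta\sin x$, the left side of Eq. (B1) would exceed $\beta\sin x+\beta^2\sin2x\ge V_0\sin2x$. Therefore $s_x\le\beta\sin x$.

It follows that $\rho\ge\rho_0e^{-\beta r^2}$. Integrating over a quarter disk of radius $\pi/2$ and using $1-e^{-z}\ge z/(1+z)$, we find

$$
g'\rho_0\le g'n\left(\frac4\pi+\pi\beta\right)\le0.085+0.21\beta .\tag{B2}
$$

**Property (i).** For $x<\pi/4$,

$$
\rho(x,y)-\rho(\pi/2-x,y)\le2\beta\rho_0(\cos x-\sin x)\le2\beta\rho_0\cos2x .
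$$

Between the same two points, $V$ rises by $\beta(\beta+\frac12)\cos2x$. Since $\gamma\le2g'$, it suffices that $4g'\rho_0<\beta+\frac12$. This follows from Eq. (B2).

**Decay of $\rho$.** Put $\ell=\max(1,2\beta)$ and $\alpha=(\ell-1)/5$. We claim that $s_x\ge\alpha\sin2x$. This is clear if $\beta\le\frac12$.

Otherwise, at a negative minimum of $s_x-\alpha\sin2x$, the left side of Eq. (B1) would be less than $[4\alpha^2+(4+2g\rho_0)\alpha]\sin2x$. Equation (B2) gives $2g\rho_0\le0.2+\beta/2$. The bracket is then at most $0.84\beta^2+0.94\beta-0.68<V_0$, a contradiction. Consequently

$$
\rho\le\rho_0\,\eta(x)\eta(y),\qquad\eta(x)=e^{-2\alpha\sin^2x}.
$$

**Property (ii).** The function $\zeta=\xi_A/f$ solves $[L+(g'-g)\rho]\zeta=A$. It obeys Dirichlet conditions at $x=0$ and $y=\pi/2$, and Neumann conditions on the other two sides. Thus $\zeta>0$ inside. For an upper barrier, define

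$$
Z_1(0)=0,\qquad\eta Z_1'=\int_x^{\pi/2}\eta(x')\sin x'\,dx',\qquad Z_2(y)=\frac{1-e^{-\ell\cos y}}{1-e^{-\ell}} .
$$

The bounds on $s_x$ and $s_y$ give

$$
-Z_1''+2s_xZ_1'\ge\sin x,\qquad-Z_2''+2s_yZ_2'\ge0 .
$$

Also $Z_2\ge\cos y$ by concavity. Hence $L(Z_1Z_2)\ge A$, and so $\zeta\le Z_1Z_2$.

Let $m_\alpha=\int_0^{\pi/2}\eta\sin x\,dx$, which is at most $\min(1,1/2\alpha)$. Because $\eta$ decreases, $\eta Z_1'\le m_\alpha\cos x$, and therefore $\eta Z_1\le m_\alpha\sin x$.

The function $\eta(y)Z_2/\cos y$ is log-convex in $\cos y$, so its maximum is at an endpoint. It is thus at most

$$
\max\left\{1,\,(1+\ell)e^{-2(\ell-1)/5}\right\}\le\tfrac52e^{-1/5}<2.05 .
$$

Finally, $(4/\pi+\pi\ell/2)\min(1,1/2\alpha)$ is largest at $\ell=7/2$, where it is below $6.78$. Combining these bounds,

$$
\frac{g'f\xi_A}{A}=\frac{g'\rho\zeta}{A}\le\frac{6.78\times2.05}{15}<1 .
$$

Symmetry extends this to the whole plane. ∎

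## Appendix C: Reduction in a deep lattice

We use the semiclassical theory of Helffer and Sjöstrand [18], in the matrix-valued form of Klein and Rosenberger [19]. It concerns the Dirichlet problem for $-\epsilon^2\nabla^2+v+\epsilon W$, where $v\ge0$ is scalar with one nondegenerate zero and $W$ is a smooth Hermitian matrix. Let $d$ be the Agmon distance from the zero. The results we need are:

- (a) The low eigenvalues equal those of the harmonic approximation up to $O(\epsilon^{6/5})$.
- (b) The eigenfunctions and their gradients, multiplied by $e^{d/\epsilon}$, have $L^2$ norms bounded by a power of $1/\epsilon$.
- (c) In regions where $d$ is smooth and which contain the minimal geodesics to the zero, the eigenfunctions agree with their WKB expansions up to $O(\epsilon^\infty)e^{-d/\epsilon}$.

The operator $h_0/V_0$ has this form, with $\epsilon=V_0^{-1/2}$, $W=\nu(A\sigma_x-B\sigma_y)$ and $d=2-\cos x-\cos y$. In the estimates below we omit powers of $V_0$.

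**Basis.** Take a rounded square inside $|x|,|y|<\pi$ that contains $|x|,|y|\le3\pi/4$ in its interior. Since $W(0)=0$, its lowest Dirichlet level $E$ is a Kramers doublet. Write it as a $2\times2$ matrix $\Phi$, with $\Phi(0)$ a positive multiple of the identity.

Let $\chi$ be a symmetric cutoff, equal to $1$ for $|x|,|y|\le2\pi/3$ and supported in $|x|,|y|\le3\pi/4$. Form the Bloch sums of $\chi\Phi$ according to Eq. (2).

By (a) and localization to the wells, $h_0-E\ge c\sqrt{V_0}$ on their orthogonal complement. By (b), the residual $(h_0-E)\chi\Phi$ is $O(e^{-3/2\epsilon})$, because $d\ge3/2$ wherever $\nabla\chi\ne0$. Overlaps between sites are $O(e^{-2/\epsilon})$.

The diagonal matrix elements of $h_0-E$, the further-neighbor elements, the orthogonalization corrections and the Schur correction are therefore all $O(e^{-3/\epsilon})$. Only nearest-neighbor hopping remains.

**Hopping.** The reflection $y\to-y$ and $T$ force the hopping along $x$ to be $(-t+t_{\rm so}\sigma_x)\sigma_z$, with $t$ and $t_{\rm so}$ real. This defines the two amplitudes.

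By (c), $\Phi$ is to leading order the scalar WKB function times a matrix $Z$, which solves

$$
2\nabla d\cdot\nabla Z+WZ=0,\qquad Z(0)=1 .
$$

On $y=0$ this gives $Z=e^{-\nu x\sigma_x/2}$. The neighboring well contributes the factor $e^{-\nu(\pi-x)\sigma_x/2}\sigma_z$.

The hopping integral contains $e^{-(4-2\cos y)/\epsilon}$, so it concentrates on $y=0$. There the product of the two matrices is the constant $e^{-\pi\nu\sigma_x/2}\sigma_z$. The scalar factor is the standard Mathieu amplitude $-t_0$. This proves Eq. (4).

The hopping along $y$ follows by rotation. Summing over the four neighbors gives

$$
-2t(\cos k_x+\cos k_y)\sigma_z+2t_{\rm so}(\sin k_x\,\sigma_y+\sin k_y\,\sigma_x).
$$

**Interactions.** Under the hypotheses of Theorem 2, the mean-field potentials are $O(e^{-2/\epsilon})$.

The rotation-invariant sector at $\Gamma$ contains one Bloch sum, separated by $c\sqrt{V_0}$ from the rest of the spectrum. The contraction principle then gives a GP solution $\phi$. It equals $\pi\sqrt n$ times the normalized Bloch sum, up to a relative error $O(e^{-3/2\epsilon})$ in $H^2$ and hence uniformly. Its chemical potential is $E-4t+U+O(e^{-3/\epsilon})$.

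Interaction matrix elements between different sites, and second-order couplings to higher bands, are $O(e^{-3/\epsilon})$. The on-site elements are given by Eq. (5). For $\omega=O(e^{-2/\epsilon})$, this yields Eq. (13) with error $O(e^{-3/\epsilon})$.

Finally, the Bloch sums are entire in $\mathbf k$. After conjugation by $e^{i\mathbf k\cdot\mathbf r/\pi}$, taking $|\mathrm{Im}\,\mathbf k|\le1$ adds a first-order operator that is small relative to $h_0-E$ on the complement. The error bounds therefore persist in this strip, and Cauchy's formula extends them to the $\mathbf k$ derivatives. ∎

## References

[1] N. R. Cooper, J. Dalibard, and I. B. Spielman, Rev. Mod. Phys. **91**, 015005 (2019).

[2] Z. Wu *et al.*, Science **354**, 83 (2016).

[3] W. Sun *et al.*, Phys. Rev. Lett. **121**, 150401 (2018).

[4] R. Shindou, R. Matsumoto, S. Murakami, and J. Ohe, Phys. Rev. B **87**, 174427 (2013).

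[5] G. Engelhardt and T. Brandes, Phys. Rev. A **91**, 053621 (2015).

[6] S. Furukawa and M. Ueda, New J. Phys. **17**, 115014 (2015).

[7] G.-H. Huang, G.-Q. Luo, Z. Wu, and Z.-F. Xu, arXiv:2108.13784.

[8] J.-S. Pan, W. Zhang, W. Yi, and G.-C. Guo, Phys. Rev. A **94**, 043619 (2016).

[9] C. Chen, G.-H. Huang, and Z. Wu, arXiv:2211.15511.

[10] X.-L. Qi, Y.-S. Wu, and S.-C. Zhang, Phys. Rev. B **74**, 085308 (2006).

[11] F. Sun and J. Ye, arXiv:2303.07251; see also F. Sun *et al.*, arXiv:1711.11580.

[12] W. Kirsch and B. Simon, J. Funct. Anal. **75**, 396 (1987).

[13] T. Fukui, Y. Hatsugai, and H. Suzuki, J. Phys. Soc. Jpn. **74**, 1674 (2005).

[14] C. Fang, M. J. Gilbert, and B. A. Bernevig, Phys. Rev. B **86**, 115112 (2012).

[15] Z.-F. Xu, L. You, A. Hemmerich, and W. V. Liu, Phys. Rev. Lett. **117**, 085301 (2016).

[16] S. M. Young and B. J. Wieder, Phys. Rev. Lett. **118**, 186401 (2017).

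[17] F. Brock and A. Yu. Solynin, Trans. Amer. Math. Soc. **352**, 1759 (2000).

[18] B. Helffer and J. Sjöstrand, Commun. Partial Differ. Equ. **9**, 337 (1984).

[19] M. Klein and E. Rosenberger, arXiv:2005.13852, Secs. 2, 3 and 6.
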